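\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\F{\mathbf{F}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\CD{\mathcal{D}}
\newcommand\CG{\mathcal{G}}
\newcommand\eps{\varepsilon}
\newcommand\cok{\mathbf{Cok}}
\newcommand\Aut{\operatorname{Aut}}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsection]{Claim}

\begin{document}
\title{Surjectivity of near square random matrices at the sparsity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nearly square random matrix with independent, bounded, $\alpha_n$-balanced integer entries is surjective over the integers with high probability once $n\alpha_n-\log n$ and the number of extra columns tend to infinity. With a fixed number of extra columns, its cokernel obeys the Cohen--Lenstra law. The threshold is optimal, and it solves the non-symmetric case of a problem of Jung, Lee and Yu. We also locate the threshold for very large entries, and compute the probability of surjectivity in the critical window for $0/1$ matrices.
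\end{abstract}

\maketitle

\section{Introduction}

This note concerns random integral matrices $M_{n\times(n+u)}=(M_{ij})$ with $n$ rows and $n+u$ columns, where $u\ge0$. The entries are independent, and they need not have the same distribution. A random integer $\xi$ is \emph{$\alpha$-balanced} if
\begin{equation}\label{eq:bal}
\max_{x\in\Z/p\Z}\P(\xi\equiv x \bmod p)\le 1-\alpha
\end{equation}
for every prime $p$. The matrix is surjective when its cokernel $\cok(M_{n\times(n+u)})=\Z^n/M_{n\times(n+u)}\Z^{n+u}$ is trivial. We ask how small $\alpha$ and $u$ can be for this to remain likely.

For finitely many primes the cokernel was described by Wood \cite[Corollary 3.4]{W}, who extended a computation of Friedman and Washington \cite{FW}. Fix $\alpha>0$, $u\ge0$, a finite abelian group $B$, and a finite set $S$ of primes containing those that divide $|B|$. For independent $\alpha$-balanced entries, the part of the cokernel at the primes in $S$ satisfies
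\begin{equation}\label{eq:wood}
\lim_{n\to\infty}\P\big(\cok(M_{n\times(n+u)})_S\simeq B\big)=\frac{1}{|B|^u|\Aut(B)|}\prod_{p\in S}\prod_{k>u}(1-p^{-k}).
\end{equation}
Surjectivity involves all primes at once. Koplewitz \cite{K} proved it for $u=(1+\eps)n$ and conjectured it for $u=\eps n$. Nguyen and Paquette confirmed the conjecture for bounded iid entries in the following form.

\begin{theorem}[{\cite[Theorem 1.4]{NP}}]\label{thm:NP}
Let the entries be iid, bounded and $\alpha_n$-balanced, with $\alpha_n\ge C_0\log n/n$ for a large constant $C_0$. For every $A>0$ there is $C$ such that, with $u=\lfloor C(\frac{\log n}{\alpha_n}\log\frac{\log n}{\alpha_n}+\log n)\rfloor$, the matrix $M_{n\times(n+u)}$ is surjective with probability $1-O(n^{-A}+e^{-c\alpha_nn})$.
\end{theorem}

At the sparse end of this range $u$ has order $n\log n$. For denser matrices, Nguyen and Wood obtained the exact limit. Put
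\[
\mu_u(B)=\frac{1}{|B|^u|\Aut(B)|}\prod_{k>u}\zeta(k)^{-1},\qquad\text{with }\zeta(1)^{-1}=0.
\]

\begin{theorem}[{\cite[Theorem 1.1]{NW}}]\label{thm:NW}
Fix $\eps,T>0$, $u\ge0$ and $B$. If the entries are iid, $n^{-1+\eps}$-balanced and bounded by $n^T$, then $\P(\cok(M_{n\times(n+u)})\simeq B)\to\mu_u(B)$.
\end{theorem}

A variant for affine Bernoulli matrices appears in \cite[Theorem 3.2]{KOW}. Zero rows show that $\alpha_n$ cannot go below $\log n/n$, and at a \emph{fixed} prime this is now known to be the threshold. Lee \cite{L} proved universality over $\F_p$ for $\alpha_n=(1+\eps)\log n/n$, Jung, Lee and Yu \cite{JLY} did so over $\Z_p$, and Shen \cite{S} reached $n\alpha_n-\log n\to\infty$ over $\F_p$; see also \cite{R}. The threshold for the whole cokernel is posed as a problem in \cite[Section 1]{JLY}. We determine it here.

\begin{theorem}[Main result]\label{thm:main}
For every $0<\eps<1$ there is $c_0>0$ with the following property. Let the entries be independent, $\alpha_n$-balanced, and at most $K_n\ge3$ in absolute value. Assume that either
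\begin{enumerate}[\rm(i)]
\item $K_n$ is bounded and $n\alpha_n-\log n\to\infty$, or
\item $n\alpha_n\ge(1+\eps)\log(n\log K_n)$ and $K_n\le\exp(e^{c_0n})$.
\end{enumerate}
Then for every fixed $u\ge0$ and every finite abelian group $B$,
\[
\lim_{n\to\infty}\P\big(\cok(M_{n\times(n+u)})\simeq B\big)=\mu_u(B).
\]
In particular, if $u\to\infty$ at any rate, then $M_{n\times(n+u)}$ is surjective with probability $1-o(1)$. Moreover,
\[
\lim_{n\to\infty}\P\big(\cok(M_{n\times n})\text{ is cyclic}\big)=\prod_p\Big(1+\frac1{p(p-1)}\Big)\prod_{k\ge2}\zeta(k)^{-1}.
\]
\end{theorem}

Case (ii) contains Theorem \ref{thm:NW}. It allows $\alpha_n=(1+\eps)\log n/n$ for entries of size $\exp(n^{o(1)})$, and doubly exponential entries when $\alpha_n$ is fixed. Both (i) and (ii) are sharp, as explained in Section \ref{sec:remarks}. We also prove a bound for finite $n$.

\begin{theorem}\label{thm:quant}
For every $0<\eps<1$ there are $\alpha_0,C>0$ such that the following holds for all $n\ge1$, $u\ge0$, $\alpha\le\alpha_0$ and $K\ge3$. If the entries are independent, $\alpha$-balanced, and at most $K$ in absolute value, then
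\[
\P\big(M_{n\times(n+u)}\text{ is not surjective}\big)\le C\Big(2^{-u}+n(\log K)\,e^{-(1-\eps)\alpha n}\Big).
\]
\end{theorem}

Lowering $\alpha$ preserves \eqref{eq:bal}. So the conclusion of Theorem \ref{thm:NP} already holds with $u=\lceil A\log_2n\rceil$, throughout its range of $\alpha_n$. For $0/1$ matrices we can also describe the transition itself.

\begin{theorem}\label{thm:window}
Let the entries be iid, equal to $1$ with probability $(\log n+x+o(1))/n$ and to $0$ otherwise, where $x$ is fixed. Put $\lambda=e^{-x}$. For every fixed $u\ge1$,
\[
\lim_{n\to\infty}\P\big(M_{n\times(n+u)}\text{ is surjective}\big)=e^{-2\lambda}\sum_{j=0}^{u-1}\frac{\lambda^j}{j!}\prod_{k>u-j}\zeta(k)^{-1}.
\]
\end{theorem}

Our method combines two known ideas. The first, used in \cite{K,NP,NW}, is that a non-zero minor has few prime factors. The second is the swapping argument of Kahn, Koml\'os and Szemer\'edi \cite{KKS}, developed in \cite{TV,BVW} and carried to finite fields by Maples \cite{M} and in \cite[Appendix]{NP}. Swapping gives an exponentially small error for each prime, but there are too many primes for a union bound. We swap for all primes together, and keep one additional column so that the prime in question still divides a non-zero minor after the swap. The sum over primes is then at most the expected number of prime factors of that minor. This takes the place of the inverse Littlewood--Offord theory in \cite{NW}.

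Section \ref{sec:proof} deduces the theorems from two estimates on random subspaces, which are proved in the appendix.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write $\alpha=\alpha_n$ and $K=K_n$, assume $\alpha\le1/2$, and set
\[
\ell=\log n,\qquad d=\alpha n,\qquad L=\log_2(1+nK),\qquad e_N(x)=\exp(2\pi i x/N).
\]
The matrices $M_{n'\times m'}$ are upper left corners of one array, which we enlarge by independent entries when needed. The columns of $M_{n\times m}$ are $X_1,\dots,X_m$. By the Smith normal form, an integer matrix is surjective if and only if it is surjective modulo every prime.

A \emph{normal vector} of a matrix $A$ modulo $p$ is a non-zero vector $w$ over $\F_p$ with $w^TA=0$. Given a small constant $\delta>0$, a non-zero vector is \emph{sparse} if it has at most $\delta n$ non-zero coordinates. A subspace is \emph{sparse} if it is orthogonal to a sparse vector.

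A prime $p$ is \emph{exceptional} for an integer matrix $A$ if the rank of $A$ modulo $p$ is smaller than its rank over $\Q$. Every such prime divides any given non-zero minor of maximal order. Hence, with $A^j$ denoting the columns,
\begin{equation}\label{eq:exc}
\#\{\text{exceptional primes of }A\}\le\sum_j\log_2(1+\|A^j\|_1).
\end{equation}
For the same reason there are at most $tL$ exceptional primes if $A$ has $t\le n$ rows and entries bounded by $K$.

We will use the following \emph{two-point decomposition}, as in \cite[Lemma 2.1]{L}. On a finite set, every law with atoms at most $1-\alpha$ is a mixture of laws that put masses $1-\alpha$ and $\alpha$ on two distinct points. Indeed, these are the vertices of the polytope of all such laws. By convexity, independent copies $\xi,\xi'$ of a variable satisfying \eqref{eq:bal} obey
\begin{equation}\label{eq:diff}
\P(\xi\not\equiv\xi'\bmod p)\ge2\alpha(1-\alpha)\ge\alpha.
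\end{equation}

\begin{lemma}\label{lem:equi}
Let the entries of $X\in\Z^n$ be independent and satisfy \eqref{eq:bal} for each $p\mid N$. If $w\in(\Z/N\Z)^n$ has more than $\delta n$ non-zero coordinates, then $|\E e_N(w\cdot X)|\le e^{-\delta d/N^2}$.
\end{lemma}

\begin{proof}
Let $w_i\ne0$ and let $\xi$ be the $i$-th entry. Applying \eqref{eq:diff} to a prime dividing the order of $w_i$ gives $\P(w_i(\xi-\xi')\ne0)\ge\alpha$. Hence $|\E e_N(w_i\xi)|^2\le1-8\alpha/N^2$. Now multiply over $i$.
\end{proof}

We treat two settings in parallel.

\smallskip
{\bf Setting I.} The entries are as in Theorem \ref{thm:quant}, with $\alpha_0$ sufficiently small in terms of $\eps$, and
\[
\Delta:=n(\log K)e^{-(1-\eps)d}\le1.
\]
Every prime is called \emph{admissible} and every column \emph{typical}. We put $b=0$ and $\tau=e^{-(1-\eps/2)d}$.

\smallskip
{\bf Setting II.} Here $K$ is fixed, $\ell-O(1)\le d\le2\ell$, and $M_{ij}=a_{ij}+\beta_{ij}v_{ij}\in[-K,K]$. The $a_{ij}$ and $v_{ij}\ne0$ are deterministic integers, and the $\beta_{ij}\in\{0,1\}$ are iid with mean $\alpha$. An entry is \emph{marked} if $\beta_{ij}=1$. A prime is \emph{admissible} if it divides no $v_{ij}$. A column is \emph{typical} if it has between $d/2$ and $2d$ marks. We put $b=\lfloor n/\ell^2\rfloor$ and $\tau=n^{-3}$. All estimates will be uniform in $a_{ij},v_{ij}$.

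\smallskip
In both settings $n$ is large, $d\ge\ell/2$, $\tau\ge e^{-6d}$, and \eqref{eq:bal} holds for admissible primes. In Setting I we have $d\ge\ell$ and $L=O(\ell\log K)$, so $nL\tau=O(\Delta)$. In Setting II we have $nL\tau=o(1)$. There a column is atypical with probability at most $2e^{-d/8}$ by Chernoff's bound, so with probability $1-o(1)$ at most $b$ of the first $2n$ columns are atypical.

Our first ingredient controls sparse normal vectors.

\begin{prop}\label{prop:sparse}
There is $\delta>0$, depending only on $\eps$ in Setting I and absolute in Setting II, such that the following hold.
\begin{enumerate}[\rm(I)]
\item In Setting I, let $n'\le2n$ and $m'\ge n-\sqrt n$. With probability $1-O(\Delta)$, the matrix $M_{n'\times m'}$ has no sparse normal vector modulo any prime.
\item In Setting II, let $n',m'=n+O(1)$. With probability $1-o(1)$, every sparse normal vector of $M_{n'\times m'}$ modulo any admissible prime is supported on rows without marks.
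\end{enumerate}
\end{prop}

We fix this $\delta$. Consider $M_{n\times m}$ with $m\le2n$. For a subspace $V\subset\F_p^n$ let
\[
\rho(V)=\max_{j\le m}\P(X_j\in V,\ X_j\text{ typical}).
\]
We call $V$ \emph{unsaturated} if it is proper, not sparse, and $\rho(V)>\max(8/p,\tau)$. The second ingredient excludes such subspaces at all exceptional primes simultaneously.

\begin{prop}\label{prop:unsat}
There is $c>0$, depending only on $\eps$ in Setting I and absolute in Setting II, with the following property. Let $M'$ consist of a fixed set of columns of $M_{n\times m}$, and let $q$ be any prime. With probability at least $1-e^{-cn}$, either $M'$ has more than $b$ atypical columns, or there is no admissible prime $p$, exceptional for $M'$ or equal to $q$, modulo which the column space of $M'$ is unsaturated.
\end{prop}

\subsection{The bound for finite $n$}
Let $M=M_{n\times(n+u)}$. Let $\CD$ be the event that at most $b$ columns of $M$ are atypical, and that neither $M$ nor $M^T$ has a sparse normal vector modulo an admissible prime. Put $C_1=32/\delta$.

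\begin{lemma}[surjectivity for large primes]\label{lem:large}
In either setting, for $1\le u\le2d$ and $P\ge1$,
\[
\P\big(\CD,\ M\text{ is not surjective modulo some admissible }p>P\big)\le\sum_{p>P}(C_1/p)^{u+1}+O(nL\tau).
\]
\end{lemma}

\begin{proof}
First fix an admissible $p$, and suppose that $\CD$ holds and $M$ has rank less than $n$ modulo $p$. Any $n$ or more columns satisfy a linear relation modulo $p$, and on $\CD$ this relation involves more than $\delta n$ columns. So at least $\delta n-b\ge\delta n/2$ typical columns can each be deleted without changing the span. We can repeat this $u+1$ times. Hence at least $(\delta n/2)^{u+1}$ ordered tuples of $u+1$ distinct indices have the following property: the chosen columns are typical and lie in the span of the others, this span is proper and not sparse, and at most $b$ of the others are atypical.

By Proposition \ref{prop:unsat} with $q=p$ and independence, a given tuple has this property with probability at most $\max(8/p,\tau)^{u+1}+e^{-cn}$. There are at most $(2n)^{u+1}$ tuples. Also $(4/\delta)^{2d+1}e^{-cn}\le\tau^2$, because $d/n$ is small. Markov's inequality gives
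\begin{equation}\label{eq:onep}
\P(\CD,\ M\text{ is not surjective modulo }p)\le\max(C_1/p,\,4\tau/\delta)^{u+1}+\tau^2.
\end{equation}
Let $Q=8/\tau$. Summing \eqref{eq:onep} over $P<p\le Q$ gives at most $\sum_{p>P}(C_1/p)^{u+1}+8\tau$. Applying \eqref{eq:onep} to a single admissible $p>Q$ shows that $\CD$ holds and $M$ has rational rank less than $n$ with probability $O(\tau)$.

Now suppose that $\CD$ holds, $M$ has rational rank $n$, and $M$ is not surjective modulo some admissible $p>Q$. Take a primitive integer vector $v$ with $Mv=0$. There are at least $\delta n/2$ indices $j$ with $X_j$ typical and $p\nmid v_j$. For each of them, deleting $X_j$ changes neither the span over $\Q$ nor the span modulo $p$. So $p$ is exceptional for the remaining matrix $M^{(j)}$.

Thus at least $\delta n/2$ indices $j$ satisfy the following condition: $M^{(j)}$ has at most $b$ atypical columns, and $X_j$ is typical and lies in a non-sparse column space of $M^{(j)}$ modulo an admissible exceptional prime larger than $Q$. The matrix $M^{(j)}$ is independent of $X_j$ and has at most $nL$ exceptional primes. By Proposition \ref{prop:unsat}, the condition has probability at most $nL\tau+e^{-cn}$ for each $j$. Markov's inequality completes the proof.
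\end{proof}

\begin{lemma}[surjectivity for small primes]\label{lem:small}
Fix $p$, assume that the entries satisfy \eqref{eq:bal} for $p$, and let $d$ be large. Let $\CD_p$ be the event that neither $M_{n\times n}$ nor its transpose has a sparse normal vector modulo $p$. For $u\le2d$,
\[
\P(\CD_p,\ M_{n\times(n+u)}\text{ is not surjective modulo }p)=O_{p,\delta}(p^{-u}).
\]
\end{lemma}

\begin{proof}
Put $\omega=e^{-\delta d/p^2}$. By Lemma \ref{lem:equi} and Fourier inversion, a column lies in a given non-sparse subspace of codimension $k$ with probability at most $p^{-k}+\omega$. On $\CD_p$, if $M_{n\times n}$ has corank $k\ge1$, then at least $(\delta n)^k$ ordered $k$-tuples of columns can be deleted without changing the span. As in the previous proof, this has probability at most $\delta^{-k}(p^{-k}+\omega)^k$. Given such a matrix, each of its fewer than $p^k$ normal vectors is orthogonal to the next $u$ columns with probability at most $(1/p+\omega)^u=O(p^{-u})$. Finally, $\sum_{k\ge1}\big(p\delta^{-1}(p^{-k}+\omega)\big)^k=O_{p,\delta}(1)$.
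\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
By enlarging $C$ we may assume that $n$ is large, $u\ge1$ and $\Delta\le1$. Adding columns preserves surjectivity and $2^{-\lfloor2d\rfloor}=O(\Delta)$, so we may also assume $u\le2d$. By Proposition \ref{prop:sparse}, the event $\CD$ and all the events $\CD_p$ hold together with probability $1-O(\Delta)$. Apply Lemma \ref{lem:large} with $P=2C_1$, noting that
\[
\sum_{p>2C_1}(C_1/p)^{u+1}\le2^{1-u}\sum_p(C_1/p)^2=O(2^{-u}),
\]
and apply Lemma \ref{lem:small} to each $p\le2C_1$.
\end{proof}

\subsection{The limit law}
We consider cases (i) and (ii) of Theorem \ref{thm:main}, together with the model of Theorem \ref{thm:window}, which we call case (iii).

In case (i) we may assume that $K$ is constant and $d\le2\ell$. In case (ii) we lower $d$ to $(1+\eps)\log(n\log K)$. If $c_0$ is small, we are then in Setting I with $\eps/3$ in place of $\eps$, and $\Delta\to0$; this is all that we use. Case (iii) is an instance of Setting II in which every prime is admissible. These assumptions survive transposition, and also the replacement of $n$ by $n-k$ for fixed $k$.

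In cases (i) and (ii), let $\CG$ be the sure event. In case (iii), let $\CG$ be the event that $M_{n\times n}$ has no zero line, where a line is a row or a column. Replacing $M_{n\times n}$ by another corner with $n+O(1)$ rows and columns changes $\CG$ by an event of probability $o(1)$. Indeed, each of the $O(1)$ lines present in only one corner vanishes with probability $O(1/n)$. Each common line vanishes in just one of the two corners with probability $O(\alpha/n)$.

\begin{claim}\label{claim}
There is a constant $C$, depending only on $\eps$ in case {\rm(ii)} and on $K$ otherwise, such that the following hold.
\begin{enumerate}[\rm(a)]
\item If $n',m'=n+O(1)$, then on $\CG$, outside an event of probability $o(1)$, neither $M_{n'\times m'}$ nor its transpose has a sparse normal vector modulo any prime.
\item For fixed $u\ge1$, $\P(\CG,\ M_{n\times(n+u)}\text{ is not surjective})\le C2^{-u}+o(1)$.
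\item For fixed $P\ge C$, $\P(\CG,\ M_{n\times(n+1)}\text{ is not surjective modulo some }p>P)\le C/P+o(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
In cases (ii) and (iii), part (a) follows directly from Proposition \ref{prop:sparse}. In case (i), apply the two-point decomposition to each entry and condition on the pairs of points chosen. This puts us in Setting II, with every $p>2K$ admissible. A line without marks exists with probability $O(ne^{-d})=o(1)$, so (a) holds for these primes. For each of the finitely many $p\le2K$, apply the same argument to the matrix of residues in $\{0,\dots,p-1\}$, for which $p$ is admissible.

By (a), the events $\CD$ and $\CD_p$ hold on $\CG$ outside probability $o(1)$. Part (c) is now Lemma \ref{lem:large} with $u=1$. Part (b) follows from Lemmas \ref{lem:large} and \ref{lem:small} as in the proof of Theorem \ref{thm:quant}. In case (i) we apply Lemma \ref{lem:large} under the above conditioning with $P\ge2K$, and Lemma \ref{lem:small} without conditioning.
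\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix integers $u\ge0$, $N\ge2$ and $k\ge1$. Write $G=\cok(M_{n\times(n+u)})$ and $A=M_{n\times(n-k)}$. Apply Claim \ref{claim}(b) to $A^T$, which has $k$ more columns than rows, and Claim \ref{claim}(a) to $A$. We obtain an event, determined by $A$ and differing from $\CG$ by probability at most $C2^{-k}+o(1)$, on which $A^T$ is surjective and $A$ has no sparse normal vector modulo any prime.

Condition on such an $A$. By the Smith normal form there is a surjection $F:\Z^n\to\Z^k$ whose kernel is the image of $A$. Thus
\[
G\simeq\Z^k/\langle FX_{n-k+1},\dots,FX_{n+u}\rangle.
\]
Let $\theta\in(\Z/N\Z)^k$ be non-zero. Some multiple of $\theta$ equals $(N/p)\theta'$ with $p\mid N$ and $\theta'\not\equiv0\bmod p$. Then $F^T\theta'$ is a normal vector of $A$ modulo $p$, so $F^T\theta$ has more than $\delta n$ non-zero coordinates. By Lemma \ref{lem:equi}, the $k+u$ independent vectors $FX_j$ are within $o(1)$ of uniform modulo $N$, uniformly in $A$. Let $G_k$ be the cokernel of a uniform $k\times(k+u)$ matrix over $\Z/N\Z$. For any class $\mathcal B$ of groups we have shown that
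\begin{equation}\label{eq:compare}
\P(\CG,\ G/NG\in\mathcal B)=\P(\CG)\P(G_k\in\mathcal B)+O(2^{-k})+o(1).
\end{equation}

Take $P$ larger than the prime factors of $|B|$, and let $N=|B|\prod_{p\le P}p$. Then $G/NG\simeq B$ if and only if the part of $G$ at the primes up to $P$ is isomorphic to $B$. Let $k\to\infty$ in \eqref{eq:compare} and use \eqref{eq:wood} for uniform entries. This gives
\[
\P(\CG,\ G/NG\simeq B)=\frac{\P(\CG)}{|B|^u|\Aut(B)|}\prod_{p\le P}\prod_{i>u}(1-p^{-i})+o(1).
\]
Now $G\simeq B$ if and only if $G/NG\simeq B$ and the matrix is surjective modulo every $p>P$. For $u\ge1$, the last condition fails on $\CG$ with probability at most $C/P+o(1)$, by Claim \ref{claim}(c). For $u=0$ we need only an upper bound, and the product above tends to $0$ as $P\to\infty$. So in all three cases
\begin{equation}\label{eq:limit}
\P(\CG,\ G\simeq B)=\P(\CG)\mu_u(B)+o(1).
\end{equation}
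This proves the first assertion. The assertion for $u\to\infty$ follows by monotonicity, since $\prod_{k>u}\zeta(k)^{-1}\to1$.

Finally, $\cok(M_{n\times n})$ is cyclic if and only if $M_{n\times n}$ has corank at most one modulo every prime. If the corank modulo $p$ is larger, then $M_{n\times(n+1)}$ is not surjective modulo $p$. So Claim \ref{claim}(c) again handles the primes $p>P$. For the others use \eqref{eq:compare} with $u=0$ and $N=\prod_{p\le P}p$. By the usual count of matrices of given rank, a uniform $k\times k$ matrix over $\F_p$ has corank at most one with probability tending to $(1+\frac1{p(p-1)})\prod_{i\ge2}(1-p^{-i})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Any $s$ lines of $M_{n\times n}$ cover $sn-O_s(1)$ entries. So the number of zero lines has $s$-th factorial moment $(2\lambda)^s+o(1)$, and $\P(\CG)\to e^{-2\lambda}$. A surjective matrix has no zero row and at most $u$ zero columns. The probability that $M_{n\times(n+u)}$ is surjective with exactly $j$ zero columns equals
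\[
\binom{n+u}{j}(1-\alpha)^{nj}\,\P\big(M_{n\times(n+u-j)}\text{ is surjective and has no zero line}\big).
\]
By \eqref{eq:limit} this tends to $\frac{\lambda^j}{j!}e^{-2\lambda}\prod_{k>u-j}\zeta(k)^{-1}$, which is $0$ for $j=u$. Sum over $j$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

When $u$ is proportional to $n$, zero rows disappear at a lower density. The threshold for surjectivity moves with them.

\begin{corollary}
Let the entries be independent, $\alpha_n$-balanced and bounded by a constant. If $u\to\infty$, $u=O(n)$ and $(n+u)\alpha_n-\log n\to\infty$, then $M_{n\times(n+u)}$ is surjective with probability $1-o(1)$.
\end{corollary}

\begin{proof}
Fix $k$, put $m=n+u$, and add independent rows to form $M_{(m-k)\times m}$. If this matrix is surjective, then so is $M_{n\times m}$. Case (i) of Theorem \ref{thm:main} applies with $m-k$ in place of $n$. Now let $k\to\infty$.
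\end{proof}

We turn to sharpness. Theorem \ref{thm:window} shows that the condition $n\alpha_n-\log n\to\infty$ in (i) cannot be weakened. The term $2^{-u}$ in Theorem \ref{thm:quant} is needed because $1-\prod_{k>u}\zeta(k)^{-1}\ge2^{-u-1}$.

For the dependence on $K$ we adapt an example of Koplewitz \cite{K}. Let $\Pi$ be the product of the first $N$ primes. Let $\xi_0\in[0,\Pi)$ have independent residues modulo these primes, each equal to $1$ with probability $\alpha\le1/2$ and to $0$ otherwise. Let $\xi=\xi_0+\Pi\beta$, where $\beta$ is an independent fair bit. Then $\xi$ is $\alpha$-balanced and bounded by $K=2\Pi$, and $\log K\sim N\log N$ as $N\to\infty$. For iid copies of $\xi$, the $nN$ events that a given row vanishes modulo a given one of these primes are independent. Hence
\[
\P(M_{n\times(n+u)}\text{ is surjective})\le\exp\big(-nN(1-\alpha)^{n+u}\big).
\]
If $\alpha\to0$, $u=o(n)$ and $n\alpha\le(1-\eps)\log(n\log K)$, this tends to $0$. So the constant in (ii) and the exponent in Theorem \ref{thm:quant} are optimal. Taking $n\alpha=\log n+\frac12\log N$ with $N\to\infty$ slowly shows that (i) fails for every unbounded rate of growth of $K_n$. Taking $\alpha=1/2$ and $N=4^n$ shows that a doubly exponential bound on $K_n$ is needed.

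Suppose next that the entries are iid copies of one balanced variable $\xi$ that does not depend on $n$. If $\E(\log\log(3+|\xi|))^2<\infty$, then $n^2\P(|\xi|>\exp(e^{c'n}))\to0$ for every $c'>0$. The conclusions of Theorem \ref{thm:main} then follow from case (ii) by truncation. Some tail condition is necessary even here, so it has to be included in the version of Koplewitz's conjecture stated in \cite[Conjecture 1.3]{NP}.

\begin{prop}
There is a $\frac14$-balanced random integer $\xi$ such that, for iid copies of $\xi$, the probability that $M_{n\times2n}$ is surjective tends to $0$.
\end{prop}

\begin{proof}
We give $\xi$ level $k\ge0$ with probability $2^{-k-1}$. At level $0$ it is a fair bit, which makes it $\frac14$-balanced. Suppose that the levels below $k$ have been defined, with values bounded by $H$. Put $R=4^{k+1}H$ and choose $N_k$ new primes larger than $2R$. By the Chinese remainder theorem, we can let $\xi$ at level $k$ be a bounded random integer, divisible by all previously chosen primes, whose residues modulo the new primes are independent and uniform on $\{-R,\dots,R\}$.

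Let $4^k\le n<4^{k+1}$. With probability $1-o(1)$ every column has an entry of level $k$. Condition on such an assignment of levels, and on all entries of level other than $k$. Modulo a new prime the entries of higher level vanish, while in each column those of lower level sum to an integer in $[-R,R]$. So all column sums vanish modulo this prime with probability at least $(2R+1)^{-2\cdot16^{k+1}}$. These events are independent for the $N_k$ primes, and each prevents surjectivity. Choose $N_k$ so large that one of them occurs with probability at least $1-1/k$.
\end{proof}

We have not determined the best constant in the doubly exponential bound for fixed $\alpha$. Our proof uses the independence of the columns, and it does not cover the symmetric and alternating models also considered in \cite{JLY}.

\appendix

\section{The subspace estimates: proof of Propositions \ref{prop:sparse} and \ref{prop:unsat}}

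\subsection{Sparse subspaces}
We start with a fixed set of rows.

\begin{lemma}\label{lem:rows}
In either setting, let $A$ be a fixed $t\times m$ submatrix with $t\le n$. Let $1\le s\le t$ be an integer with $s\alpha\le1/2$, put $y=s\alpha(1-s\alpha)$, and let $0<z\le1$. The probability that, modulo some admissible prime, $A$ has a normal vector with no zero coordinate is at most $2t^2Lz^{-t}e^{-(1-z)ym}$.
\end{lemma}

\begin{proof}
If $p$ is admissible and $w\in\F_p^t$ has no zero coordinate, then each column $x$ of $A$ satisfies
\begin{equation}\label{eq:escape}
\P(w\cdot x\ne0)\ge y.
\end{equation}
Indeed, after the two-point decomposition modulo $p$ and conditioning, we may assume that $w\cdot x=r+\sum_{i\le s}\beta_ir_i$, where $r_i\ne0$ and the $\beta_i$ are independent bits of mean $\alpha$. If $r=0$, use the event that exactly one $\beta_i$ equals $1$. If $r\ne0$, use the event that none does. Both events have probability at least $y$.

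Let $A_j$ consist of the first $j$ columns. We define at most $1+t^2L$ rules, each of which selects a field as a function of $A_j$. Rule $0$ always selects $\Q$. For $1\le i\le t$ and $1\le l\le tL$, rule $(i,l)$ selects $\Q$ until the rational rank of $A_j$ reaches $i$. At that time it switches permanently to $\F_p$, where $p$ is the $l$-th smallest exceptional prime of $A_j$, if there is one.

For a given rule, let $I_j$ indicate that column $j$ lies outside the span of $A_{j-1}$ over the field selected at time $j-1$. Let $q_j=\P(I_j=1\mid A_{j-1})$. The product $\prod_jz^{I_j}e^{(1-z)q_j}$ has mean at most $1$, so
\begin{equation}\label{eq:rule}
\P\Big(\sum_jI_j\le t,\ q_j\ge y\text{ for all }j\Big)\le z^{-t}e^{-(1-z)ym}.
\end{equation}

Suppose that $A$ has a normal vector $w$ modulo $p$ as in the statement. We show that the event in \eqref{eq:rule} occurs for some rule. If $p$ is exceptional for no $A_j$, take rule $0$. Otherwise, at the first time $p$ is exceptional, the rational rank rises to some $i$ while the rank modulo $p$ stays at $i-1$. Take the rule that switches to $\F_p$ at this time. The rank modulo $p$ never exceeds $t-1$, so $\sum_jI_j\le i+(t-i)=t$. The same bound is clear for rule $0$.

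While $p$ is not exceptional for $A_j$, an integer vector in the rational span of $A_j$ also lies in its span modulo $p$. Hence at every step the selected span contains only integer vectors orthogonal to $w$ modulo $p$. By \eqref{eq:escape}, $q_j\ge y$ for all $j$. A union bound over the rules finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
Let $\theta=\eps/8$ in Setting I and $\theta=1/8$ in Setting II. We sum over the possible supports $\sigma$ of a normal vector. There are at most $(2en/t)^t$ supports of size $t$, and also at most $(2n)^t$.

\smallskip
{\bf Case 1.} $\theta/\alpha<t\le\delta n$. Use Lemma \ref{lem:rows} with $s=\lfloor\theta/\alpha\rfloor$ and $z=1/2$, so that $y\ge\theta/4$. If $\delta$ is small in terms of $\theta$, the total is at most
\[
2n^3L(4e/\delta)^{\delta n}e^{-\theta m'/8}\le Le^{-\theta n/10}.
\]
This is $O(\Delta)$ in Setting I, provided $\alpha_0\le\theta/10$. It is $o(1)$ in Setting II.

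\smallskip
{\bf Case 2.} Setting I and $t\le\theta/\alpha$. Take $s=t$ and $z=\theta$. The total is at most $\sum_t2t^2Lx^t$, where $x=2n\theta^{-1}e^{-(1-3\theta)d}$. Since $\Delta\le1$, we have $x\le2\theta^{-1}e^{-5\theta d}\le1/2$. The sum is therefore $O(Lx)=O(\Delta)$. This proves (I).

\smallskip
{\bf Case 3.} Setting II and $\ell^2\le t\le\theta/\alpha$. Take $s=t$ and $z=1/\ell$. Then $(1-z)ym'\ge t\big(\ell(1-t\alpha)-O(1)\big)$, so the supports of size $t$ contribute at most $2t^2L\big(O(\ell n^{t\alpha}/t)\big)^t$. For $t\le\sqrt n$ we have $n^{t\alpha}\le2$, and otherwise $n^{t\alpha}\le n^{1/8}\le t^{1/4}$. As $\ell\le t^{1/2}$, the total is at most $2L\sum_{t\ge\ell^2}t^22^{-t}=o(1)$.

\smallskip
{\bf Case 4.} Setting II and $t<\ell^2$. With probability $1-o(1)$ no row has more than $\ell^2$ marks. Fix $\sigma$. Let $x_j$ and $a_j$ be the restrictions to $\sigma$ of the $j$-th columns of $(M_{ij})$ and $(a_{ij})$, and let $k_j$ be the number of marks in $x_j$. Let $\Lambda_j$ be the lattice generated by $x_1,\dots,x_j$. Call $j$ \emph{fresh} if $a_j\notin\Lambda_{j-1}$. This depends only on the earlier columns.

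The index of $\Lambda_j$ in its saturation divides a non-zero minor, so it is at most $2^{tL}$. Each strict increase of the lattice raises the rank or at least halves this index. There are thus at most $t+t^2L=O(\ell^5)$ strict increases. A fresh column without marks causes one. So if no row has more than $\ell^2$ marks, at most $h:=\ell^6$ columns are fresh.

Suppose that $w$ is a normal vector with support $\sigma$ modulo an admissible prime. If $j$ is not fresh, then $w\cdot(x_j-a_j)=0$, which forces $k_j\ne1$. It therefore suffices to bound the probability of the event $\mathcal E_\sigma$ that at most $h$ columns are fresh, $k_j\ne1$ for all other columns, and $\sum_jk_j\ge1$.

Put $z=n^{1/4}$. Let $\Phi_j=0$ if $j$ is not fresh and $k_j=1$, and let $\Phi_j=z^{k_j}$ otherwise. Let $\bar\Phi_j$ be its conditional mean given the earlier columns. Then $\bar\Phi_j\le e^{tz\alpha}$ for fresh $j$, while for the other $j$
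\[
\bar\Phi_j\le(1-\alpha)^t+(tz\alpha)^2\le\exp\big(-t\alpha+2(tz\alpha)^2\big).
\]
The product $\prod_j\Phi_j/\bar\Phi_j$ has mean $1$. On $\mathcal E_\sigma$ it is at least
\[
z\exp\big((m'-h)t\alpha-htz\alpha-2m'(tz\alpha)^2\big)=ze^{td-o(1)}.
\]
Hence $\sum_\sigma\P(\mathcal E_\sigma)\le2z^{-1}\sum_t(n'e^{-d})^t/t!=O(1/z)$. This proves (II).
\end{proof}

\subsection{Unsaturated subspaces}
Fix a column $X=(\xi_1,\dots,\xi_n)^T$, and let $\xi_i'$ be an independent copy of $\xi_i$. For an admissible $p$ and $\chi\in\F_p^n$ put
\[
\psi(\chi)=\sum_i\big(1-|\E e_p(\chi_i\xi_i)|^2\big)=\frac12\sum_i\E\big|1-e_p(\chi_i(\xi_i-\xi_i'))\big|^2.
\]
By Minkowski's inequality $\sqrt\psi$ is subadditive. Let $\omega_i=\P(\xi_i\not\equiv\xi_i'\bmod p)$, so that $\omega_i\ge2\alpha(1-\alpha)$ by \eqref{eq:diff}. The $i$-th summand of $\psi$ lies in $[0,2\omega_i]$, and it has mean $\omega_i$ when $\chi_i$ is uniform.

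Let $W_t\in\Z^n$ have independent coordinates, the $i$-th being a sum of a Poisson$(t)$ number of independent copies of $\xi_i-\xi_i'$. The law of $W_t$ does not depend on $p$, and $\E e_p(\chi\cdot W_t)=e^{-t\psi(\chi)}$. For any random vector $Y$ and subspace $U\subset\F_p^n$ we have
\[
\P(Y\in U)=\E_{\chi\in U^\perp}\E e_p(\chi\cdot Y),
\]
where $\chi$ is uniform in $U^\perp$. If $U$ has codimension $h$, then some $h$ coordinates of this $\chi$ are independent and uniform.

\begin{lemma}\label{lem:Z}
There are $\eta,\gamma\in(0,1/8]$, depending only on $\eps$ in Setting I and absolute in Setting II, and a random vector $Z\in\Z^n$ with $\E\|Z\|_1\le nK$, with the following properties. For every admissible $p$, the function $g(\chi)=\E e_p(\chi\cdot Z)$ is non-negative, and
\begin{enumerate}[\rm(a)]
\item $g(\chi)\ge1/2$ whenever $\psi(\chi)\le1$;
\item $\P(Z\in U)\le\tau$ whenever $\dim U\le\gamma n$;
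\item $\P(X\in V,\ X\text{ typical})\le(1+o(1))\E_{\chi\in V^\perp}g(\chi)e^{-2\eta\psi(\chi)}$, uniformly in $p$ and $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Setting I take $\eta=\gamma=\eps/16$ and $Z=W_t$ with $t=1/2-2\eta$. Part (a) is clear, and (c) follows from $|x|\le e^{-(1-x^2)/2}$. For (b), put $x=2t\alpha(1-\alpha)$. By convexity, each independent uniform coordinate of $\chi$ contributes to $\E e^{-t\psi(\chi)}$ a factor of at most
\[
\tfrac12(1+e^{-2t\omega_i})\le e^{-x}\cosh x\le e^{-(1-\alpha)x}.
\]
Hence $\P(Z\in U)\le\exp(-(1-\gamma)(1-4\eta)(1-\alpha)^2d)$, which is at most $\tau$ if $\alpha\le\eps/16$.

In Setting II write $\xi_i=a_i+\beta_iv_i$. Let $S_l$ be the sum of $l$ independent copies of $v_I\mathbf e_I$, where $I$ is uniform in $\{1,\dots,n\}$ and $\mathbf e_I$ is a standard basis vector. With $\phi(\chi)=\frac1n\sum_ie_p(\chi_iv_i)$, we have
\begin{equation}\label{eq:phi}
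\psi=2(1-\alpha)d\,(1-\Re\phi).
\end{equation}
Take $\eta=1/8$, $\gamma=e^{-40}/2$ and $j=\lfloor d/16\rfloor$. Let $Z$ be the difference of two independent copies of $S_j$, so that $g=|\phi|^{2j}$. If $\psi\le1$, then $|\phi|\ge1-1/d$ by \eqref{eq:phi}. This gives (a).

For (b), at least $(1-\gamma)n$ of the terms $e_p(\chi_iv_i)$ are independent with mean zero. By Hoeffding's inequality, $|\phi|\le2\gamma$ outside probability $4e^{-\gamma^2n/8}$. Since $2j\ge\ell/10$, we get $\P(Z\in U)\le n^{-4}+4e^{-\gamma^2n/8}\le\tau$.

For (c), let $l',l''$ be independent Poisson$(d/2)$ variables, and consider $a+S_{l'+l''}$ with $a=(a_i)$. Fix a set of $l$ indices, where $d/2\le l\le2d$. The indices drawn are exactly these, each once, with probability $\alpha^le^{-d}$. Given this, $l'$ is binomial with parameters $l$ and $1/2$, so $l'\ge2j$ with probability $1-o(1)$. On the other hand, the set is the set of marks of $X$ with probability $\alpha^l(1-\alpha)^{n-l}\le(1+o(1))\alpha^le^{-d}$. Therefore
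\begin{align*}
\P(X\in V,\ X\text{ typical})&\le(1+o(1))\P(a+S_{l'+l''}\in V,\ l'\ge2j)\\
&\le(1+o(1))\E_{\chi\in V^\perp}|\phi(\chi)|^{2j}e^{-d(1-\Re\phi(\chi))/2}.
\end{align*}
By \eqref{eq:phi} the last exponential is at most $e^{-\psi(\chi)/4}$.
\end{proof}

Let $Y_0=Z$ and $Y_1=Z+W_\eta$, with independent summands. Put $R=8^{1/\gamma}$ and $\kappa=\eta/2048$. Choose $0<\gamma'\le1/4$ with $(e/\gamma')^{2\gamma'}\le(1+\kappa)^{1/4}$.

The next lemma offers either a large gain on a few columns or a small gain on almost all of them. Its proof uses level sets in the manner of Hal\'asz \cite{H} and Maples \cite{M}. We need the iterated form of Kneser's theorem \cite[Theorem 5.5]{TVbook}: if $\Gamma$ is a non-empty finite subset of an abelian group and $H$ is the stabilizer of the $k$-fold sumset $k\Gamma$, then $|k\Gamma|\ge k|\Gamma|-(k-1)|H|$.

\begin{lemma}\label{lem:gain}
Let $p$ be admissible and $V\subset\F_p^n$ unsaturated, and suppose that the column $X$ attains the maximum in the definition of $\rho(V)$. Then at least one of the following holds.
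\begin{enumerate}[\rm(1)]
\item $\P(Y_0\in V\setminus U)\ge R\rho(V)$ for every subspace $U\subset V$ with $\dim U\le\gamma n$.
\item $\P(Y_1\in V\setminus U)\ge(1+\kappa)\rho(V)$ for every subspace $U\subset V$ with $\dim U\le(1-\gamma')n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0,1,2$ let $f_i(U)=\E_{\chi\in U^\perp}g(\chi)e^{-i\eta\psi(\chi)}$. Thus $f_i(U)=\P(Y_i\in U)$ for $i=0,1$. Write $f=f_2(V)$. By Lemma \ref{lem:Z}(c) we have $\rho(V)\le(1+\kappa)f$, and so $f>\max(4/p,\tau/2)$. If $f_0(V)\ge(R+1)\rho(V)$, then (1) follows from Lemma \ref{lem:Z}(b). We may therefore assume $f_0(V)\le2(R+1)f$.

Let $\Gamma=\{\chi\in V^\perp:\psi(\chi)\le1/256\}$. Then $\psi\le1$ on $16\Gamma$. Since $V$ is not sparse, $\psi$ has average at least $\delta n\alpha>1$ on every one-dimensional subspace of $V^\perp$. So $16\Gamma$ contains no non-trivial subgroup. It contains $0$, hence it contains its own stabilizer, which must be trivial. Kneser's theorem gives $|16\Gamma|\ge16|\Gamma|-15$. By Lemma \ref{lem:Z}(a) we also have $f\ge|16\Gamma|/(4|V^\perp|)$. Consequently
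\[
\frac{|\Gamma|}{|V^\perp|}\le\frac f4+\frac1p\le\frac f2.
\]
The characters outside $\Gamma$ thus contribute at least $f/2$ to $f$, and
\begin{equation}\label{eq:gain}
f_1(V)\ge f+(e^{\eta/256}-1)f/2\ge(1+4\kappa)f.
\end{equation}

Now let $U\subset V$ have codimension $h\ge\gamma'n$ in $\F_p^n$. For $\chi$ uniform in $U^\perp$, the quantity $\psi(\chi)/\alpha$ dominates a sum of $h$ independent variables in $[0,2]$ with mean $1$. By Hoeffding's inequality, $\psi(\chi)\ge\gamma'd/2$ outside probability $e^{-\gamma'n/8}$. Since $f_0(U)\le f_0(V)$,
\[
f_1(U)\le2(R+1)e^{-\eta\gamma'd/2}f+e^{-\gamma'n/8}\le\kappa f.
\]
Here we used that $d$ is large, that $f\ge e^{-6d}/2$, and that $d/n$ is small. With \eqref{eq:gain} this gives $\P(Y_1\in V\setminus U)\ge(1+3\kappa)f\ge(1+\kappa)\rho(V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unsat}]
Consider all pairs $(p,V)$ with $p$ admissible and $V\subset\F_p^n$ unsaturated. Divide them into at most $4n$ classes according to a column that attains $\rho(V)$ and an alternative of Lemma \ref{lem:gain} that holds. (The use of a maximizing column for non-identical distributions comes from \cite{BVW}.) Fix a class, and let
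\[
(Y,r,\lambda)=(Y_0,\lceil\gamma n\rceil,R)\qquad\text{or}\qquad(Y_1,\lceil(1-\gamma')n\rceil,1+\kappa),
\]
according to its alternative. The law of $Y$ is the same for all pairs in the class, whatever the prime. Let $Y^1,\dots,Y^r$ be independent copies of $Y$, independent of the matrix. Exposing them one at a time, we get for each pair in the class
\begin{equation}\label{eq:indep}
\P(Y^1,\dots,Y^r\text{ lie in }V\text{ and are linearly independent modulo }p)\ge(\lambda\rho(V))^r.
\end{equation}

Let $\mathcal E(p,V)$ be the event that $M'$ has at most $b$ atypical columns, its column space modulo $p$ is $V$, and $p$ is exceptional for $M'$ or equal to $q$. For a set $J$ of column indices of $M'$, let $H_J$ be the integer matrix with columns $Y^1,\dots,Y^r$ and $X_j$ for $j\in J$. Let $\mathcal F(p,V,J)$ be the event that $H_J$ has column space $V$ modulo $p$, and $p$ is exceptional for $H_J$ or equal to $q$.

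Suppose that $\mathcal E(p,V)$ and the event in \eqref{eq:indep} both occur. Complete the $Y^i$ to a basis of $V$ with $\dim V-r$ columns of $M'$. If $p$ is exceptional for $M'$, then the rational rank of $M'$ exceeds $\dim V$. In that case some column of $M'$ lies outside the rational span of these $\dim V$ vectors, and we keep it as well. Finally keep all atypical columns, and let $J$ index the columns kept. Then $\mathcal F(p,V,J)$ occurs and $|J|\le\dim V-r+b+1$. The columns of $M'$ outside $J$ are typical and lie in $V$, and there are at least $r-b-1$ of them.

Let $\mathcal J$ be the family of sets $J$ of size at most $n-r+b+1$ that omit at least $r-b-1$ columns of $M'$. By independence,
\[
\P(\mathcal E(p,V))\,(\lambda\rho(V))^r\le\sum_{J\in\mathcal J}\rho(V)^{r-b-1}\,\P(\mathcal F(p,V,J)).
\]
As $\rho(V)>\tau$, it follows that
\begin{equation}\label{eq:swap}
\P(\mathcal E(p,V))\le\lambda^{-r}\tau^{-b-1}\sum_{J\in\mathcal J}\P(\mathcal F(p,V,J)).
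\end{equation}

We now sum over both $V$ and $p$. For fixed $p$ and $J$, the events $\mathcal F(p,V,J)$ are disjoint. The matrix $H_J$ has at most $3n$ columns, each with expected $\ell^1$-norm at most $2nK$. By \eqref{eq:exc} and Jensen's inequality,
\[
\sum_{(p,V)}\P(\mathcal F(p,V,J))\le1+\E\,\#\{\text{exceptional primes of }H_J\}\le7nL.
\]

In alternative (1) we have $\lambda^{-r}|\mathcal J|\le8^{-n}4^n$. In alternative (2) the sets in $\mathcal J$ have size at most $2\gamma'n$, so
\[
\lambda^{-r}|\mathcal J|\le(1+\kappa)^{-3n/4}(e/\gamma')^{2\gamma'n}\le(1+\kappa)^{-n/2}.
\]
Summing \eqref{eq:swap} over all classes therefore gives
\[
\sum_{(p,V)}\P(\mathcal E(p,V))\le28n^2L\,\tau^{-b-1}(1+\kappa)^{-n/2}.
\]
The factor $28n^2L\tau^{-b-1}$ is $e^{O(\alpha n)}$ in Setting I, because $\Delta\le1$, and it is $e^{O(n/\ell)}$ in Setting II. For $\alpha_0$ small and $n$ large, the proposition follows with $c=\frac14\log(1+\kappa)$.
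\end{proof}

\end{document}
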